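# Uniqueness and multiplicity of self-similar profiles for the subcritical fast diffusion equation with a weighted source

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove both conjectures of Iagar, Muñoz and Sánchez on radial self-similar solutions of $u_t=\Delta u^m+|x|^\sigma u^p$, $0<m<(N-2)/N$. The rapidly decaying global profile is unique, and the number of rapidly decaying extinction profiles tends to infinity as $p$ increases to the Sobolev exponent. We find the exact order of growth of the maximal number of oscillations. We also construct extinction and blow-up profiles in ranges where they had been stated not to exist. Finally, the number of rapidly decaying profiles is finite outside a discrete set of exponents, and under an explicit condition it is infinite along a sequence of exponents.

## 1. Introduction

Consider
$$u_t=\Delta u^m+|x|^\sigma u^p,\qquad x\in\mathbb R^N,\quad N\ge3,$$
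and set
$$m_c=\frac{N-2}{N},\quad m_s=\frac{N-2}{N+2},\quad p_c=\frac{m(N+\sigma)}{N-2},\quad p_s=\frac{m(N+2\sigma+2)}{N-2},\quad p_L=1+\frac{\sigma(1-m)}2 .$$
Throughout we assume
$$0<m<m_c,\qquad \sigma>-2,\qquad p>p_c,\qquad p\neq p_L .$$
Write $p_-=\min\{p_s,p_L\}$ and $p_+=\max\{p_s,p_L\}$. Then $m<p_c<p_-$, and $p_s<p_L$ exactly when $m<m_s$. Put
$$\alpha=\frac{\sigma+2}{2(p_L-p)},\qquad \beta=\frac{p-m}{2(p_L-p)},\qquad \theta=\frac{\sigma+2}{p-m}.$$
The *forward* solutions $t^\alpha f(|x|t^\beta)$ and the *backward* solutions $(T-t)^\alpha f(|x|(T-t)^\beta)$ correspond to $\varepsilon=-1$ and $\varepsilon=+1$, respectively, in
$$(f^m)''+\frac{N-1}{\xi}(f^m)'+\varepsilon(\alpha f+\beta\xi f')+\xi^\sigma f^p=0. \tag{1}$$
Backward solutions describe extinction if $p<p_L$ and blow-up if $p>p_L$.

A *profile* is a positive solution of (1) on $(0,\infty)$ with $f(0+)\in(0,\infty)$. It is *fast* if $f\sim C\xi^{-(N-2)/m}$ and *slow* if $f\sim C\xi^{-\theta}$ as $\xi\to\infty$, with $C>0$. Its *bumps* are the local maxima of $\xi^\theta f$. For a fast profile with $j$ bumps, $\xi f'/f$ crosses the level $-\theta$ exactly $2j-1$ times.

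### Previous results

Iagar, Muñoz and Sánchez [1] treat $\sigma>0$ and $1<p<p_L$. For $m<m_s$ they obtain the following.

* For $p_s<p<p_L$ there are at least one fast forward profile and some slow profiles of both kinds. There is no fast forward profile for $p\le p_s$.
* For $p$ slightly below $p_s$ there is at least one fast backward profile. There is none for $p\ge p_s$.

At the end of [1, §8] they conjecture that the fast forward profile is unique. They also conjecture that, for every $n$ and all $p<p_s$ close enough to $p_s$, there are $n$ fast backward profiles, each with one more oscillation than the previous one.

Iagar and Sánchez [2] use an inversion to transfer these existence results to $m_s<m<m_c$ and $p>\max\{1,p_L\}$. They obtain at least one fast forward profile for $p<p_s$, and at least one fast backward profile for $p$ slightly above $p_s$.

The analogous uniqueness theorem for $m=1$, $\sigma=0$ is due to Yanagida [4] and Dohmen and Hirose [5]; see [3] for the status of the case $m\ge1$. I know of no uniqueness or multiplicity result for fast profiles in the present range.

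### New results

**Theorem 1.** A fast forward profile exists if and only if $p_-<p<p_+$. It is unique and has exactly one bump.

Suppose that $p_s<p<p_L$, and let $A_*$ be the value of this profile at the origin. The solution of (1) with $\varepsilon=-1$ and $f(0)=A$ is a slow profile for every $A\in(0,A_*)$. If also $p>1$, then for every $A>A_*$ it either blows up at a finite radius or vanishes at a finite radius with $(f^m)'<0$.

**Theorem 2.** Let $I=(p_c,p_-)\cup(p_+,\infty)$.

(a) For each $p\in I$ there is an integer $J(p)\ge0$ such that a fast backward profile with exactly $j$ bumps exists if and only if $1\le j\le J(p)$. There is $C=C(N,m,\sigma)$ such that, for all $p\in I$ close enough to $p_-$ or $p_+$,
$$\frac{C^{-1}}{|p-p_s|\,|p-p_L|}\le J(p)\le \frac{C}{|p-p_s|\,|p-p_L|}. \tag{2}$$

(b) If $p\notin I$, there is no fast backward profile. If $p_s<p<p_L$, every value $f(0)>0$ gives a slow backward profile. If $p=p_s<p_L$, every value $f(0)>0$ gives a backward profile with
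$$\xi^{\theta}f(\xi)=\Phi(\ln\xi)+O(\xi^{-1/\beta})\qquad(\xi\to\infty),$$
where $\Phi$ is positive, periodic and nonconstant.

**Theorem 3.** There is a set $\mathcal E\subset I$, which accumulates at $p_-$ and at $p_+$ but at no point of $I$, with the following properties.

(a) For $p\in I\setminus\mathcal E$ there are only finitely many fast backward profiles.

(b) Put $\omega=1-\frac{4m}{(N-2)(1-m)}$ and assume
$$(N-2)(1+\omega^2)^2<16\,\omega^2(1+\omega). \tag{3}$$
Then for every $p\in\mathcal E$ close enough to $p_s$ there are infinitely many fast backward profiles with the same number of bumps.

Condition (3) holds for $3\le N\le9$ and small $m$, and for $(N,m)=(4,1/5)$. These cases give extinction profiles. It also holds for $(N,m)=(3,3/11)$, which gives blow-up profiles.

Theorems 1 and 2(a) prove the two conjectures. The existence range in Theorem 1 and the nonexistence statement in Theorem 2(b) are essentially known from [1,2], and the oscillation of orbits at $p=p_s$ was observed in [1]. We reprove these facts along the way. We do not determine the exact set on which $J\ge1$.

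**New ranges of existence.** Estimate (2) gives extinction profiles for $m_s\le m<m_c$ and $p$ slightly below $p_L$. It also gives blow-up profiles for $m\le m_s$ and $p$ slightly above $p_L$. This corrects Theorem 1.2(3) and §4 of the arXiv version of [2], which assert nonexistence there. Those assertions are derived from [1, Theorem 1.2], which excludes $m\ge m_c$ but not $m\ge m_s$.

The correction can be checked by hand. Take $m=m_s$, $p=\frac{N+4}{N+2}$, $\sigma\in\{0,2\}$, and
$$f=AU^{(N+2)/2},\quad U=(1+\xi^2/\ell^2)^{-1},\quad A^{p-1}\ell^\sigma=\tfrac32(N+2),\quad N(N-2)A^{m-1}=(N+2)\ell^2 .$$
Divided by $(N+2)f$, equation (1) with $\varepsilon=1$ reads $-1-\frac12+\frac32(1-U)+\frac32U=0$ for $\sigma=0$ (blow-up). It reads $-1+1-\frac32(1-U)+\frac32(1-U)=0$ for $\sigma=2$ (extinction).

**Methods.** We use the Emden–Fowler transformation, a variant of the phase space of [1], and the inversion of [2], which becomes time reversal. The uniqueness proof follows the Sturm comparison strategy of Coffman [6] and Kwong [7]. Counting oscillations and spiralling around a singular solution were used for elliptic ground states in [8,9]. The lower bound near $p_L$ comes from a delayed loss of stability, as in [10]. Only standard ODE theory is used without proof.

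## 2. Reduction to a damped oscillator

Put $k=1/m$, $q=p/m$, $\mu=1/|\beta|$ and $w(s)=(\xi^\theta f(\xi))^m$, where
$$(s,a,d)=\begin{cases}(\ln\xi,\ m\theta,\ N-2-m\theta),&p<p_L,\\ (-\ln\xi,\ N-2-m\theta,\ m\theta),&p>p_L.\end{cases}$$
Let $b=d-a$ and $c=ad$. Since $\alpha f+\beta\xi f'=\beta\xi^{1-\theta}(\xi^\theta f)'$ and $(1-m)\theta-2=1/\beta$, equation (1) becomes
$$w''+(b+\varepsilon X)w'-cw+w^q=0,\qquad X=\Lambda w^{k-1},\quad \Lambda=\lambda e^{-\mu s}, \tag{4}$$
with $\lambda=k|\beta|$. Here $a,d,\mu>0$ and $k,q>1$. The number $\nu=(k-1)a-\mu$ is positive: it equals $2$ if $p<p_L$ and $(N-2)/m-N$ if $p>p_L$. In both cases
$$b\mu=\frac{2(N-2)(p-p_s)(p_L-p)}{(p-m)^2}. \tag{5}$$
So $b>0$ exactly when $p_-<p<p_+$, and $b<0$ exactly when $p\in I$.

With $y=w'/w$ and $Z=w^{q-1}$ we get the autonomous system
$$X'=X\big((k-1)y-\mu\big),\qquad y'=(a-y)(y+d)-\varepsilon Xy-Z,\qquad Z'=(q-1)yZ. \tag{6}$$

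We will use the elementary fact that a solution $g$ of a homogeneous linear second order equation with bounded coefficients satisfies
$$|g'(s)|\le C\max_{|t-s|\le1}|g(t)|. \tag{7}$$

**Lemma 1.** For every $\lambda\ge0$, equation (4) has a unique solution $w_\lambda$ with $e^{-as}w_\lambda\to1$ as $s\to-\infty$. It depends analytically on $\lambda$. As $s\to-\infty$, we have $y\to a$ and $\partial_\lambda w_\lambda,\ \partial_\lambda w_\lambda'=o(e^{as})$.

*Proof.* The function $v=e^{-as}w$ solves
$$v''+(a+d)v'=g:=-\varepsilon\lambda e^{\nu s}v^{k-1}(v'+av)-e^{(q-1)as}v^q. \tag{8}$$
If $v\to1$ at $-\infty$, then $v'$ is bounded there by (7). The problem is therefore equivalent to
$$v(s)=1+\frac1{a+d}\int_{-\infty}^s\big(1-e^{-(a+d)(s-t)}\big)g(t)\,dt .$$
For very negative $s_0$, the right side is a contraction on a ball about $1$ in $C^1_b(-\infty,s_0]$, locally uniformly for complex $\lambda$. Cauchy's estimates give the statement on $\partial_\lambda$. ∎

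If a solution of (4) with $\lambda=k|\beta|$ satisfies $w\sim C_1e^{as}$ at $-\infty$, a translation turns it into $w_\lambda$ with $\lambda=k|\beta|C_1^{\mu/a}$.

We consider solutions on their maximal interval of existence and positivity. We call $w$

* *fast* if $e^{ds}w$ has a positive limit at $+\infty$;
* *slow* if $(w,w')\to(w_*,0)$, where $w_*=c^{1/(q-1)}$;
* *crossing* if it reaches $0$ in finite time with $w'<0$.

Thus **fast profiles correspond bijectively to the values $\lambda>0$ for which $w_\lambda$ is fast**. For $p<p_L$, the solution with $f(0)=A$ corresponds to $\lambda=k\beta A^{1/\alpha}$.

A bounded solution with a finite right endpoint is crossing, because it solves a linear equation with bounded coefficients. Crossing is stable under small perturbations.

Define
$$V(w)=\frac{w^{q+1}}{q+1}-\frac{cw^2}2,\qquad V_*=V(w_*)<0,\qquad E=\frac{w'^2}2+V(w),\qquad H=E-V_* .$$
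Then $E(-\infty)=0$ on $w_\lambda$, and
$$E'=H'=-(b+\varepsilon X)w'^2,\qquad w'^2\le 2H. \tag{9}$$
Since $w_*$ solves (4), nonconstant solutions have $H>0$. Their critical points are nondegenerate. Maxima lie above $w_*$, while minima lie below $w_*$ and have $E<0$. Since $q>1$, we can fix $M>w_*$ such that
$$\sqrt{2(V(w)-V_*)}>\sqrt{-2V_*}+|b|w\qquad\text{for }w\ge M. \tag{10}$$

**Lemma 2.** There are $\eta>0$ and an analytic function $\Gamma$ on $[0,\eta]^2$ with the following property. Suppose that $X,Z\le\eta$ and $y<0$ at some time, and let $G=y-\Gamma(X,Z)$ at that time. If $G<0$, then $w$ is crossing. If $G=0$, then $w$ is fast and $y\to-d$. In both cases $w$ has no further critical point. If $G>0$, then $w$ decreases to a positive local minimum.

*Proof.* While $y<0$, neither $X$ nor $Z$ increases. Take $r_0\in(0,d)$ small, and then $\eta$ much smaller. Then
$$y'\ge \tfrac12ar_0\quad\text{if }-d+r_0\le y\le0,\qquad y'\le-\tfrac12|y||y+d|\quad\text{if }y\le-d-r_0 .$$
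In the first region the orbit reaches $y=0$, which is a minimum of $w$. In the second, $y\to-\infty$ in finite time, so $w$ is crossing.

The equilibrium $P_1=(0,-d,0)$ of (6) has eigenvalues $-(k-1)d-\mu$, $a+d$ and $-(q-1)d$. Its unstable direction is the $y$-axis. Hence the orbits that remain in the box $\{X,Z\le\eta,\ |y+d|<r_0\}$ are those on the local stable manifold, which is an analytic graph $y=\Gamma(X,Z)$. They converge exponentially to $P_1$, so they are fast. Other orbits cannot cross the graph, and they leave the box through the top or the bottom according to the sign of $G$. ∎

**Lemma 3.** Let $b\ne0$, and let $w$ be a nonconstant solution that is positive and bounded on some $[s_0,\infty)$. Then either $w$ is fast, or $b>0$ and $w$ is slow.

*Proof.* We have $X\to0$, and $w',w''$ are bounded by (7). By (9), $E$ converges and $\int^\infty w'^2<\infty$. Hence $w'\to0$ and $V(w)$ converges, so $w$ tends to a zero of $V'$. If $b<0$, then $H$ is positive and eventually increasing, which excludes the limit $w_*$. If $w\to0$, then $w$ eventually has no maxima. So $y<0$ eventually, and Lemma 2 shows that $w$ is fast. ∎

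## 3. Proof of Theorem 1

Let $\varepsilon=-1$. If $b\le0$ and $\lambda>0$, then $E$ increases strictly from $0$. Since $E\to0$ along a fast solution, there is none. From now on let $b>0$.

**Lemma 4.** If $\lambda>0$ and $w_\lambda$ has a local minimum, then $w_\lambda$ is slow.

*Proof.* Number the successive arcs of monotonicity. On the $i$-th arc regard $E$, $X$ and $|w'|$ as functions $E_i,X_i,v_i$ of $w$. In the direction of motion, $E_i$ has derivative $(X_i-b)v_i$.

Suppose that arc $i+2$ starts in the interior of the range of arc $i$, as it does for $i=1$. At its starting point, $E_{i+2}=V<E_i$. Assume that the two energies first agree at $\bar w$. Then $v_{i+2}/v_i\to1$ as $w\to\bar w$. This is clear if the common speed is nonzero; otherwise both speeds are asymptotic to $\sqrt{2|V'(\bar w)||w-\bar w|}$.

Since $\Lambda$ decreases strictly, $X_{i+2}(\bar w)<X_i(\bar w)$. So, just before $\bar w$, the derivative of $E_{i+2}-E_i$ in the direction of motion is
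$$\big(X_{i+2}(\bar w)-X_i(\bar w)+o(1)\big)v_i<0.$$
This is impossible for a negative function that tends to zero.

Therefore arc $i+2$ never reaches the endpoint of arc $i$, where $E_i=V$. By induction, after its first minimum $w$ stays between that minimum and its first maximum. Lemma 3 completes the proof. ∎

The solution with $\lambda=0$ is slow by (9) and Lemma 3. So $[0,\infty)$ splits into three sets of values of $\lambda$:

* $\mathcal S$, where $w_\lambda$ is slow;
* $\mathcal F$, where $w_\lambda$ is fast and has exactly one critical point;
* $\mathcal N$, where $w_\lambda$ is crossing or increases to $\infty$.

**Lemma 5.** The sets $\mathcal S$ and $\mathcal N$ are open in $[0,\infty)$, and $\mathcal N$ contains all large $\lambda$.

*Proof.* Suppose that $E<0$ and $\Lambda M^{k-1}<b$ at some time. Since $E<0$ forces $w<M$, the energy decreases from then on, and $w$ is slow. Every slow solution satisfies this open condition at some time. Hence $\mathcal S$ is open.

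By (9), $(\sqrt{2H})'\ge-b|w'|$. By (10), on a descent from a maximum above $M$ the energy stays above a positive constant, so the solution is crossing. Thus $\lambda\in\mathcal N$ exactly when $w_\lambda$ is crossing or exceeds $M$. Both conditions are open.

On the initial interval where $y>0$, the function $g=y-a+Z/d$ satisfies $g'\ge-(y+d)g$ and $g(-\infty)=0$. Hence $y\ge a-Z/d$ there. It follows that $e^{(q-1)as}(Z^{-1}-c^{-1})$ is nonincreasing, and therefore at most $1$. So $w$ reaches $w_1=(c/2)^{1/(q-1)}$ at a time $s_1\le\bar s:=\frac{\ln c}{(q-1)a}$, with $w'(s_1)\ge aw_1/2$.

For large $\lambda$, on $[s_1,s_1+1]$ and as long as $w\le M$ and $w'\ge aw_1/2$, we have
$$w''\ge\big(\lambda e^{-\mu(\bar s+1)}w_1^{k-1}-b\big)\frac{aw_1}2-M^q\ge2M .$$
So $w$ exceeds $M$. ∎

The key step is that every fast solution separates $\mathcal S$ from $\mathcal N$ in the same direction.

**Lemma 6.** If $\lambda\in\mathcal F$, then all slightly smaller parameters lie in $\mathcal S$ and all slightly larger ones lie in $\mathcal N$.

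*Proof.* Let $w=w_\lambda$ and $\zeta=\lambda\partial_\lambda w_\lambda$. The linearized operator
$$\mathcal Lg=g''+(b-X)g'+\big(qZ-c-(k-1)Xy\big)g$$
has bounded coefficients and satisfies
$$\mathcal L\zeta=Xw',\qquad \mathcal Lw'=-\mu Xw',\qquad \mathcal Lw=(q-1)w^q-(k-1)Xw'.$$
Hence $\psi=w'+\mu\zeta$ and $\chi=\mu w-(k-1)w'$ satisfy
$$\mathcal L\psi=0,\qquad \mathcal L\chi=\mu(q-1)w^q .$$
Put $\rho=\exp\big(bs-\int_{-\infty}^sX\big)$. It is comparable to $e^{bs}$ because $X$ is integrable. The Wronskians $W_1=\rho(\psi w''-\psi'w')$ and $W_2=\rho(\psi\chi'-\psi'\chi)$ vanish at $-\infty$, since $b+2a>0$. They satisfy
$$W_1'=-\mu\rho X\psi w',\qquad W_2'=\mu(q-1)\rho\psi w^q . \tag{11}$$
Also $\psi\sim ae^{as}>0$ at $-\infty$.

*Step 1: $\psi$ has a zero.* Otherwise $W_2$ is positive and increasing, so $\chi/\psi$ increases. Since $\chi>0$ for large $s$, we get $0<\psi\le C\chi=O(e^{-ds})$ there. By (7), $\psi'=O(e^{-ds})$. Then $W_2=O(e^{-(a+d)s})\to0$, a contradiction.

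*Step 2: $W_1$ is eventually negative and decreasing.* Let $s_1$ be the first zero of $\psi$. Then $\psi'(s_1)<0$, so $W_1(s_1)$ has the sign of $w'(s_1)$. If $w'(s_1)\ge0$, then $w'>0$ on $(-\infty,s_1)$, and (11) gives $W_1(s_1)<0$, a contradiction. Hence $w'<0$ on $[s_1,\infty)$ and $W_1(s_1)<0$.

After $s_1$, the function $W_1$ decreases as long as $\psi<0$. At a second zero of $\psi$ we would have $W_1=-\rho\psi'w'>0$. So there is no second zero, and $W_1$ is negative and decreasing on $[s_1,\infty)$.

*Step 3: transversality.* For large $s$ put $R=\zeta/w'$. Then $R'=|W_1|/(\mu\rho w'^2)$, which is comparable to $|W_1|e^{(a+d)s}$. Since $|W_1|$ increases, $R'>0$ and $1+|R|=O(R')$. Direct differentiation gives
$$\lambda\partial_\lambda(X,y,Z)=R\,(X',y',Z')+\big((1+\mu R)X,\ R'y,\ 0\big).$$
The function $G$ of Lemma 2 vanishes along the orbit for large $s$. Therefore
$$\lambda\partial_\lambda G=R'y-\Gamma_X\,(1+\mu R)X=R'\,(-d+o(1))<0$$
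at any sufficiently large fixed time. Lemmas 2 and 4 give the conclusion. ∎

By Lemma 5 and connectedness, $\mathcal F$ is compact and nonempty. By Lemma 6 it is finite. An interval between two consecutive points of $\mathcal F$ would be covered by the disjoint open sets $\mathcal S$ and $\mathcal N$, and would meet both. This is impossible, so
$$\mathcal S=[0,\lambda_*),\qquad \mathcal F=\{\lambda_*\},\qquad \mathcal N=(\lambda_*,\infty).$$

Finally let $p>1$, that is, $q>k$. Suppose that $w$ increases to $\infty$ and exists on all of $\mathbb R$. For large $s$, the function $B=\Lambda w^k/k-w'-bw$ satisfies
$$B\le w^k,\qquad B'=w^q-cw-\mu\Lambda w^k/k\ge w^q/2 .$$
So eventually $B>0$ and $B'\ge B^{q/k}/2$. This forces blow-up in finite time, a contradiction. Theorem 1 is proved. ∎

## 4. Backward solutions

From now on $\varepsilon=+1$.

**Proof of Theorem 2(b).** Here $b\ge0$. For $\lambda>0$ the energy decreases strictly from $0$. So $w_\lambda$ is global and stays in a compact subset of $(0,\infty)$ for $s\ge0$. It is not fast, and if $b>0$ it is slow by Lemma 3.

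If $b=0$, then $-2XH\le H'\le0$ and $X=O(e^{-\mu s})$. Hence $E=E_\infty+O(e^{-\mu s})$ with $V_*<E_\infty<0$. The annulus $\{w>0,\ V_*<E<0\}$ is filled by periodic orbits of $w''+V'(w)=0$, with smooth frequency $\Omega(E)$. In the corresponding energy–angle coordinates, the angle of $w_\lambda$ has derivative
$$\Omega(E)+O(e^{-\mu s})=\Omega(E_\infty)+O(e^{-\mu s}).$$
So $w_\lambda$ differs by $O(e^{-\mu s})$ from a positive nonconstant periodic function. ∎

### The singular solution

System (6) has the equilibrium $P_3=(X_3,y_3,0)$, where
$$y_3=\frac{\mu}{k-1}\in(0,a),\qquad X_3=g_0(y_3)>0,\qquad g_0(y)=\frac{(a-y)(y+d)}{y}=\frac cy-b-y .$$
Its linearization in the plane $Z=0$ has
$$\operatorname{tr}=-\Big(y_3+\frac c{y_3}\Big)<0,\qquad \det=(k-1)(a-y_3)(d+y_3)=2\Big(N-2-\frac{2m}{1-m}\Big)>0. \tag{12}$$
The third eigenvalue is $(q-1)y_3>0$. So exactly one orbit leaves $P_3$ into $Z>0$, and it depends analytically on $p$. Up to translation, it defines a solution $\hat w$ of (4), for some $\lambda>0$, with $\hat w,\hat w'\to0$ at $-\infty$.

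**Lemma 7.** Fix a small $Z_0>0$. Let $x(\lambda)$ and $\hat x$ be the values of $(X,y)$ at which the orbits of $w_\lambda$ and $\hat w$ first meet $\{Z=Z_0\}$. Then $x(\lambda)\to\hat x$ as $\lambda\to\infty$. If $P_3$ is a focus in the plane $Z=0$, then $x(\lambda)\ne\hat x$ for large $\lambda$, and a continuous argument of $x(\lambda)-\hat x$ tends to $+\infty$ or $-\infty$.

*Proof.* On the quadrant $\{Z=0,\ X>0,\ y>0\}$, the proper function $X-X_3\ln X+(k-1)(y-y_3\ln y)$ has derivative
$$(k-1)(y-y_3)\big(g_0(y)-g_0(y_3)\big)\le0,$$
with equality only at $y=y_3$. By LaSalle's principle, every orbit in the quadrant tends to $P_3$.

A translation of $s$ changes the coefficients $(\lambda,1)$ of the two terms of $g$ in (8) into $(1,\lambda^{-(q-1)a/\nu})$. So as $\lambda\to\infty$ the translated orbits converge, uniformly on left half-lines, to a nonconstant orbit in this quadrant.

Near $P_3$ use $\tau=\ln Z$ as time. Then $x=(X,y)$ solves a smooth equation $dx/d\tau=F(x,e^\tau)$ with $F(x_3,0)=0$, where $x_3=(X_3,y_3)$. Choose linear coordinates in which the symmetric part of $D_xF(x_3,0)$ is at most $-2\kappa<0$. In the focus case, choose them so that this matrix is multiplication by $-2\kappa+2i\kappa'$, with $\kappa'>0$.

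Take a small disc $D$ about $x_3$, and then take $Z_0$ small. The disc is forward invariant while $Z\le Z_0$, so it contains the singular orbit up to that level. The difference $\Delta$ of two distinct solutions in $D$ satisfies
$$\frac{d}{d\tau}\ln|\Delta|\le-\kappa,\qquad\text{and in the focus case}\qquad \frac d{d\tau}\arg\Delta\ge\kappa'.$$

Fix a point $x^0\neq x_3$ of the limit orbit inside $D$. There are times $\tau_\lambda\to-\infty$, continuous in $\lambda$, at which the orbit of $w_\lambda$ tends to $x^0$. At those times its difference from the singular orbit tends to $x^0-x_3\ne0$. Integrating the two inequalities from $\tau_\lambda$ to $\ln Z_0$ proves the lemma. ∎

### Counting maxima

For the rest of the paper, $p\in I$ and $\delta=-b>0$. We call $\hat w$ and the $w_\lambda$ *admissible*.

**Lemma 8.** Every admissible solution satisfies $w<M$ and $\sqrt{2H}\le\sqrt{-2V_*}+2\delta M$. It is fast or crossing, and it has a finite positive number of maxima.

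*Proof.* By (9), $(\sqrt{2H})'\le\delta|w'|$. Every ascent starts with $E\le0$, so $\sqrt{2H}\le\sqrt{-2V_*}+\delta w$ along it. Then (10) gives $w<M$. The next descent adds at most $\delta M$ to $\sqrt{2H}$. The remaining claims follow from Lemmas 2 and 3. ∎

Let $n(\lambda)$ and $\hat n$ be the numbers of maxima of $w_\lambda$ and $\hat w$. For $\lambda=0$ the energy is positive and increasing, so this solution is crossing and $n(0)=1$.

By a *perturbation* we mean one of the following: a small change of $\lambda$ in $w_\lambda$; a small change of $p$ in $\hat w$; or the replacement of $\hat w$ by a suitable translate of $w_\lambda$ with $\lambda$ large (Lemma 7). In each case, both solutions increase up to a time at which their values of $(X,y,Z)$ are close.

**Lemma 9.** Let $w$ be admissible with $n$ maxima, and let $\tilde w$ be a sufficiently small perturbation. If $w$ is crossing, then $\tilde w$ is crossing with $n$ maxima. If $w$ is fast, then either $\tilde w$ has $n$ maxima, or it is crossing with $n+1$ maxima.

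*Proof.* The first claim holds because critical points are nondegenerate and the zero is simple.

Let $w$ be fast. Choose $e_0>0$ so small that
$$\frac\delta2\int_{w_*/2}^{w_*}\sqrt{-2(e_0+V(w))}\,dw>e_0 .$$
Choose $s_1$ after the last maximum such that $w<w_*/2$, $|E|<e_0$ and $\Lambda M^{k-1}<\delta/2$ at $s_1$. These inequalities persist for $\tilde w$, which has $n$ maxima before $s_1$ and is decreasing at $s_1$. After $s_1$ its energy satisfies $E'\ge\frac\delta2\tilde w'^2$.

If $\tilde w$ has a further minimum, the next ascent traverses $[w_*/2,w_*]$ and gains more than $e_0$ in energy. From then on $E$ is positive and increasing. So $\tilde w$ has exactly one more maximum and is crossing. ∎

In particular, $n^*:=\sup_\lambda n(\lambda)\ge\hat n$.

## 5. The number of oscillations

**Proposition 10.** We have $n^*<\infty$ for every $p\in I$. For $p\in I$ near $p_-$ or $p_+$,
$$\frac{C^{-1}}{\mu\delta}\le\hat n\le n^*\le\frac C{\mu\delta}.$$

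*Proof.* As $p\uparrow p_-$ or $p\downarrow p_+$, the numbers $a$, $d$ and $q-1$ have positive limits, $\mu$ and $\delta$ stay bounded, and $\mu\delta\to0$. We can therefore take $M$ independent of $p$. Below, $C$ and $\kappa$ denote positive constants independent of $p$ and $\lambda$. Steps 1 and 2 also apply to any fixed $p\in I$, which gives the first claim.

The function $z=w-w_*$ solves
$$z''+hz'+Qz=0,\qquad h=X-\delta,\qquad Q=\frac{w^q-cw}{w-w_*}.$$
Here $Q$ is continuous, positive and bounded on $(0,M]$. Write $z=r\sin\varphi$ and $z'=r\cos\varphi$. Then $H$ is comparable to $r^2$, and
$$\varphi'=\cos^2\varphi+h\sin\varphi\cos\varphi+Q\sin^2\varphi .$$
Maxima occur at $\varphi\equiv\pi/2 \pmod{2\pi}$, and these levels are crossed only upwards. The formula for $\varphi'$ gives the following rotation property.

> **(R)** For each $w_1>0$ there is $\gamma>0$ such that $\varphi'\ge\gamma$ whenever $w_1\le w\le M$ and $|h|\le3\gamma$. An interval of length $T$ on which these bounds hold contains at least $\gamma T/(2\pi)-1$ maxima.

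*Step 1: the overdamped phase.* We claim that there is a constant $\Lambda_0$ such that every admissible solution satisfies
$$w'>0,\qquad w_*-w\ge\tfrac12w_*e^{-C/\mu}\qquad\text{while }\Lambda\ge\Lambda_0. \tag{13}$$
Work on the initial interval where $w<w_*$. There $0<y\le a$, because $y(-\infty)\le a$ and $y'<0$ for $y\ge a$. The product $\Pi=Xy$ satisfies
$$\Pi'=X\big(\Psi(y)-Z-\Pi\big),\qquad \Psi(y)=(k-1)y^2-\mu y+(a-y)(y+d). \tag{14}$$
Its limit at $-\infty$ is $0$ for $w_\lambda$ and $\Psi(y_3)$ for $\hat w$. Hence $\Pi\le\max_{[0,a]}\Psi\le C$.

It follows that
$$S=\frac{\Lambda w'}{w_*-w}=\frac{\Pi\, w^{2-k}}{w_*-w}$$
is at most $C$ when $w=w_*/2$. Moreover,
$$S'=(\delta-\mu)S+S^2/\Lambda+\Lambda\,(Q-w^{k-1}S).$$
Choose $K$ above that initial bound and such that $K(w_*/2)^{k-1}\ge1+\sup Q$. Then choose $\Lambda_0$ so large that $S'<0$ whenever $S=K$, $w\ge w_*/2$ and $\Lambda\ge\Lambda_0$. While $w\ge w_*/2$ and $\Lambda\ge\Lambda_0$, we obtain $S\le K$ and
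$$\ln\frac{w_*/2}{w_*-w}\le K\int_{-\infty}^s\frac{dt}{\Lambda(t)}\le\frac K{\mu\Lambda_0}.$$
This proves (13).

*Step 2: the upper bound.* Let $\lambda>0$ and define $s_0$ by $\Lambda(s_0)=\Lambda_0$. By (13), there is no maximum before $s_0$, and $\ln H(s_0)\ge-C/\mu$. After $s_0$ we have
$$|\varphi'|\le C,\qquad (\ln H)'\ge\kappa\delta\cos^2\varphi-2X,\qquad \int_{s_0}^sX\le\frac{\Lambda_0M^{k-1}}\mu .$$
Between consecutive maxima $\varphi$ gains $2\pi$, so $\int\cos^2\varphi\,ds\ge\pi/C$ over that interval. Since $H\le C$ by Lemma 8, we get $\delta(n(\lambda)-1)\le C/\mu$.

*Step 3: the lower bound as $p\to p_s\ne p_L$.* Here $\mu$ has a positive limit and $\delta\to0$. The solution $\hat w$ is also defined at $p=p_s$, where its energy decreases strictly from $0$ and so is eventually below some $-2e_0<0$.

Choose $w_1>0$ such that $E\le-e_0$ implies $w\ge w_1$ for all $p$ near $p_s$, and take $\gamma$ from (R). For $p=p_s$, fix a time at which $E<-2e_0$ and $\Lambda M^{k-1}<\gamma$. These inequalities persist for nearby $p$, and $\delta<\gamma$ there. Since $E'\le2\delta H\le C\delta$, the bounds in (R) then hold for a time at least $\kappa/\delta$. So $\hat n\ge\kappa/\delta$.

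*Step 4: the lower bound as $p\to p_L$.* Here $\mu\to0$, and we allow $\delta\to0$ as well. Let $w=\hat w$. For small $\mu$ there is a constant $\psi_0>0$ with $\Psi\ge2\psi_0$ on $[0,a]$. In particular, $2\psi_0\le\Psi(0)=c$. Put $w_1=\psi_0^{1/(q-1)}<w_*$.

By (14), $\Pi\ge\psi_0$ until $w$ reaches $w_1$. Since $(w^{k-1})'=(k-1)\Pi/\Lambda$, up to that time we have
$$w^{k-1}\ge\frac{(k-1)\psi_0}{\mu\Lambda}.$$
Thus $w$ reaches $w_1$ while $\Lambda\ge\kappa/\mu$.

Take $\gamma$ from (R), and enlarge $\Lambda_0$ so that $\Lambda_0w_1^{k-1}\ge\delta+3\gamma$. The interval on which $\Lambda_0\le\Lambda\le2\Lambda_0$ has length $(\ln2)/\mu$. For small $\mu$, we have $w_1\le w<w_*$ on it by (13), so $h$ and $Q$ lie between positive constants. For a small fixed $\kappa_0>0$, the function $\tilde H=H+\kappa_0zz'$ is comparable to $H$, and on this interval
$$\tilde H'=-(h-\kappa_0)z'^2-\kappa_0hzz'-\kappa_0Qz^2\le-\kappa\tilde H .$$
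Hence there is $\kappa_1>0$ such that $H(s_0)\le e^{-2\kappa_1/\mu}$ for small $\mu$, where $\Lambda(s_0)=\Lambda_0$.

After $s_0$, the function $h_*=\Lambda w_*^{k-1}-\delta$ decreases from at least $3\gamma$ to $-\delta$. Define $s_1$ by $h_*(s_1)=2\gamma$. For small $\mu$ and $s\ge s_0$, the bound $H\le e^{-\kappa_1/\mu}$ implies $w\ge w_1$ and $|h-h_*|\le\gamma$. So $H$ decreases on $[s_0,s_1]$. Since $H'\le2\delta H$, this bound on $H$ remains valid until $s_1+\kappa_1/(2\mu\delta)$.

If $\delta\le2\gamma$, then $|h_*|\le2\gamma$ for all $s\ge s_1$. If $\delta>2\gamma$, then $|h_*'|\le2\mu\delta$ for $s\ge s_1$, so $|h_*|\le2\gamma$ until $s_1+2\gamma/(\mu\delta)$. In both cases (R) applies on an interval of length $\kappa/(\mu\delta)$. This gives the lower bound. ∎

## 6. Proofs of Theorems 2(a) and 3

**Proof of Theorem 2(a).** For $1\le j<n^*$, let $\lambda_j=\inf\{\lambda:n(\lambda)>j\}$. By Lemma 9, the set in braces is open and $n=1$ near $\lambda=0$. Hence $\lambda_j>0$ and $n(\lambda_j)\le j$. There are parameters arbitrarily close to $\lambda_j$ with $n>j$. So Lemma 9 forces $w_{\lambda_j}$ to be fast, with exactly $j$ maxima.

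No solution $w_\lambda$ has more than $n^*$ maxima. Thus the bump numbers of fast profiles form a set $\{1,\dots,J\}$ with $J\in\{n^*-1,n^*\}$. Proposition 10 and (5) give (2). ∎

**Proof of Theorem 3.** Define $\mathcal E=\{p\in I:\hat w\text{ is fast}\}$.

Consider either the family $\lambda\mapsto w_\lambda$ for fixed $p$, or the family $p\mapsto\hat w$ on one component of $I$. The fast members form a closed set, because all the others are crossing. Near a fast member they are, by Lemma 2, the zeros of $G$ evaluated at a fixed large time. This is an analytic function of the parameter, since local stable and unstable manifolds of hyperbolic equilibria depend analytically on parameters. So the non-isolated fast members form an open and closed set. Hence either all members are fast, or the fast members have no accumulation point in the parameter interval.

If $\hat w$ were fast on a whole component of $I$, Lemma 9 would make $\hat n$ constant there, contrary to Proposition 10. So $\mathcal E$ has no accumulation point in $I$. Lemma 9 also shows that $\hat n$ is constant on every interval in $I\setminus\mathcal E$. Since $\hat n\to\infty$ at $p_-$ and at $p_+$, the set $\mathcal E$ accumulates at both.

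(a) The solution with $\lambda=0$ is crossing, so the fast values of $\lambda$ have no accumulation point in $[0,\infty)$. If $p\notin\mathcal E$, then $w_\lambda$ is crossing for all large $\lambda$ by Lemma 9. So there are finitely many fast values.

(b) Condition (3) implies $\omega\ne0$, that is, $p_s\neq p_L$. At $p=p_s$ we have $a=d=(N-2)/2$ and $y_3=a|\omega|$. By (12),
$$\operatorname{tr}^2=a^2(\omega+1/\omega)^2,\qquad \det=2a(1+\omega).$$
So (3) says exactly that $\operatorname{tr}^2<4\det$. Hence $P_3$ is a focus in the plane $Z=0$ for all $p$ near $p_s$.

Let such a $p$ belong to $\mathcal E$. Flowing the local stable manifold of $P_1$ backwards gives a smooth surface of fast orbits through $(\hat x,Z_0)$. The vector field is tangent to this surface and transverse to $\{Z=Z_0\}$. So the surface meets that plane in a smooth arc with $\hat x$ as an interior point.

By Lemma 7, the curve $x(\lambda)$ converges to $\hat x$ while winding around it infinitely often. It therefore meets the arc along a sequence $\lambda_i\to\infty$. Each $w_{\lambda_i}$ is fast, and by Lemma 9 it has exactly $\hat n$ maxima for large $i$. ∎
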